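# Nonlinearly stable semidiscrete vortex droplets with arbitrarily high winding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary condensate in an array of tunnel-coupled one-dimensional traps supports vortex quantum droplets, whose stability has been demonstrated numerically for winding numbers $S\le5$. We prove that the same model has vortex droplets with every $S\ge3$ that are local minima of the energy. They are therefore nonlinearly stable for all times, against perturbations of any symmetry. They exist for every strength of the mean-field repulsion, if the hopping is weak and the longitudinal harmonic trap is weak but nonzero. Neither rotation nor a pinning potential is used. The hollow vortex core locks to satellite droplets, whose weight keeps it from floating out of the trap. The net winding number of the complex, satellites included, can be any positive integer.

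---

*Introduction and the model.* When the mean-field interactions in a binary Bose–Einstein condensate nearly cancel, the Lee–Huang–Yang correction can bind the atoms into a liquid [1,2]. The resulting quantum droplets (QDs) have been observed in potassium mixtures [3]. It is natural to ask how much circulation a QD can hold, since a multiple vortex tends both to split and to escape. For the two-dimensional continuum with competing nonlinearities, Pego and Warchall computed spectrally stable vortex solitons with winding numbers $S\le5$ and conjectured that they exist for all $S$ [4]. Vortex QDs with $S\le5$ were found in Ref. [5].

Zhang *et al.* [6] introduced semidiscrete QDs, which live in an array of parallel tubes. They found stable vortices with $S\le5$. Those with $S\ge2$ appeared only in the quasi-continuum regime, and a weak longitudinal trap destabilized the vortices that were tested. Optical counterparts with $S=1,2$ followed [7,8]; see the review [9]. These results rest on computed spectra or on simulations of finite duration. To our knowledge, nonlinear stability has not been established for any semidiscrete vortex soliton.

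The obstacle is that a vortex normally lowers its energy by drifting to the edge of a nonrotating condensate [10]. In continuous settings, metastable currents call for a nonmonotonic potential, such as a central barrier [11,12]. A lattice can pin a vortex across the tubes, but it offers no pinning along them.

Here we show that the liquid can supply the missing pinning. Three adjacent tubes carry a vortex with a hollow core. Short satellite QDs sit in next-nearest tubes and lock to the core through second-order tunneling. If they contain more atoms than the core displaces, a harmonic trap pulls the whole complex inward.

The construction follows the Kohn–Sternberg strategy for obtaining local minimizers from a sharp-interface limit [13], carried here to three orders in the energy. It also uses the Modica–Mortola bound [14] with its exponential refinement [15], a Bogomol'nyi-type inequality [16], and the Cazenave–Lions stability argument [17]. The tails of the core are sine-Gordon kinks, as in atomic Josephson vortices [18].

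The model is that of Ref. [6], with $j\in\mathbb Z$ and $g,C,\omega>0$:

$$
i\partial_t\psi_j=-\tfrac12\partial_z^2\psi_j-\tfrac C2(\psi_{j+1}-2\psi_j+\psi_{j-1})+g|\psi_j|^2\psi_j-|\psi_j|\psi_j+\tfrac12\omega^2z^2\psi_j. \tag{1}
$$

Put $\psi_j=\frac{2}{3g}u_j(x,\tau)e^{-i\mu t}$, $z=\frac32\sqrt g\,x$, $t=\frac92g\tau$, and

$$
\varepsilon^2=\tfrac94gC,\qquad \nu=\tfrac94g\omega,\qquad \mu=C-\tfrac{2}{9g}(1+\Lambda).
$$

Equation (1) becomes $i\partial_\tau u_j=\delta G/\delta\bar u_j$, with

$$
G(u)=\int\big[\|u'\|^2+\Phi_{\Lambda+\nu^2x^2}(u)\big]dx,\qquad
\Phi_\lambda(u)=\sum_j\big[W(u_j)+\lambda|u_j|^2-2\varepsilon^2u_j\cdot u_{j+1}\big]. \tag{2}
$$

Here $W(u)=|u|^2(1-|u|)^2$, $a\cdot b=\operatorname{Re}\bar ab$, and $\|\cdot\|$ is the $\ell^2$ norm. The functional $G$ is a positive multiple of $E-\mu N$, where $E$ is the energy and $N$ the norm.

The energy space $H$ is defined by $\|u\|_H^2=\int[\|u'\|^2+(1+x^2)\|u\|^2]dx$. The nonlinearity is locally Lipschitz on $H$, and $W\ge0$. By standard theory [19], solutions are global, are continuous in $H$, and conserve $N$ and $G$.

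The vortex is described in the slow variable $s=\varepsilon x$. Let

$$
P(\varphi)=\begin{cases}4,&\pi/2\le\varphi\le\pi S-\pi/2,\\ 4-4|\cos\varphi|,&\text{otherwise},\end{cases}
$$

and let $\varphi(s)$ solve $\varphi_s=\sqrt{P(\varphi)/2}$ with $\varphi(0)=\pi S/2$. It increases from $0$ to $\pi S$ and approaches both limits exponentially. Its slope takes the maximal value $\sqrt2$ exactly on the *core*, $|s|\le\ell/2$, where $\ell=\pi(S-1)/\sqrt2$. Define

$$
U_{\pm1}=e^{\pm i\varphi},\qquad U_0=\mathbf 1_{s<-\ell/2}+(-1)^S\,\mathbf 1_{s>\ell/2}. \tag{3}
$$

On each side we add $M$ satellites, which occupy intervals $I_n^\pm$:

$$
U_{\pm(2n+1)}=e^{\pm i\chi_n^\pm}\,\mathbf 1_{I_n^\pm},\qquad n=1,\dots,M. \tag{4}
$$

Winding numbers refer to clockwise contours made of segments along tubes and hops between adjacent tubes. A hop contributes the phase difference taken in $(-\pi,\pi)$. Complex conjugation reverses the sign.

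**Theorem.** *Let $S\ge3$, and let $k,M$ be positive integers with*

$$
2k\le S-1<4kM. \tag{5}
$$

*There are $f\in(0,1)$ and $\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$, $0<\nu\le\varepsilon^{14}$ and $\Lambda=(4-2f)\varepsilon^4$, there is a nonempty, compact, phase-invariant set $\mathcal V\subset H$ of stationary solutions such that:*

*(i) Each element of $\mathcal V$ is a local minimizer of $G$ in $H$. For every $\eta>0$, all solutions that start sufficiently close to $\mathcal V$ satisfy $\operatorname{dist}_H(u(\tau),\mathcal V)<\eta$ for all $\tau\in\mathbb R$.*

*(ii) As $\varepsilon\to0$, the elements of $\mathcal V$ approach patterns (3), (4) locally in $L^2(ds)$, up to a translation and a constant phase.*

*(iii) Their winding number is $S$ on a contour around the core along which $|u_j|>1/2$. It is $S-2k$ on a contour through the outermost satellites. For small $\eta$, the solutions in (i) have such contours at all times.*

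For each $S\ge3$, condition (5) holds with $k=\lfloor(S-1)/2\rfloor$ and $M=1$, so five occupied tubes suffice. It also holds with $k=1$ and $M>(S-1)/4$, which gives any net winding number $S-2\ge1$.

Below, $K$ denotes constants independent of $\varepsilon$ and $\nu$. Limits refer to arbitrary sequences $\varepsilon\to0$, and we pass to subsequences without comment.

*Zero-vorticity states.* We first need estimates for a uniform three-tube stripe and for the fronts that end a flat-top QD. Let

$$
J_0=\{0,\pm1\},\qquad J_1=\{0,\pm1,\pm3,\dots,\pm(2M+1)\}.
$$

Tubes outside $J_1$ are called *empty*. For $i=0,1$, call $u^{(i)}=(u_j)_{j\notin J_i}$ the outer part of $u$, and set

$$
\mathcal O_i=\{u\in\ell^2:\ |u_j|\le2\text{ for }j\in J_i,\ \ \|u^{(i)}\|\le1/10\}.
$$

These sets are convex, and $\mathcal O_0\subset\mathcal O_1$. The Hessian of $W$ is Lipschitz on bounded sets and exceeds $0.9$ on the disk $|u|\le0.1$. Also, $W''(\rho)>0.9$ for real $\rho\ge0.9$.

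For $u\in\mathcal O_i$ and $\lambda\ge0$,

$$
u^{(i)}\cdot\nabla_{u^{(i)}}\Phi_\lambda\ge\|u^{(i)}\|^2-K\varepsilon^2\|u^{(i)}\|,
\qquad \partial\Phi_\lambda/\partial|u_j|>0\ \text{ if }|u_j|\ge3/2. \tag{6}
$$

We may thus project each $u_j$ onto the disk of radius $3/2$, and $u^{(i)}$ onto any ball of radius larger than $K\varepsilon^2$. These projections do not increase $\|u'\|$, and they strictly lower $\Phi_\lambda$ wherever they act. A field with $|u_j|\le3/2$ and $u^{(i)}=O(\varepsilon^2)$ is called *truncated*.

**Lemma 1.** *For $0\le\lambda\le5\varepsilon^4$, the function $\Phi_\lambda$ has a minimizer $q=q(\lambda)\ge0$ on $\mathcal O_0$ that is even in $j$ and uniformly Lipschitz in $\lambda$. It satisfies $q=\mathbf 1_{J_0}+O(\varepsilon^2)$ and $\Phi_\lambda(q)=-4\varepsilon^2+O(\varepsilon^4)$. With $d(u)=\min_\alpha\|u-e^{i\alpha}q\|$,*

$$
K^{-1}\varepsilon^2d(u)^2\le\Phi_\lambda(u)-\Phi_\lambda(q)\le Kd(u)^2\qquad(u\in\mathcal O_0). \tag{7}
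$$

*Proof.* Consider real vectors in $\mathcal O_0$ with $|u_j-1|\le0.1$ for $j\in J_0$. On this set $\Phi_\lambda$ is uniformly convex. At $\mathbf 1_{J_0}$ it equals $-4\varepsilon^2+3\lambda$ and has gradient $O(\varepsilon^2)$. This yields a unique interior minimizer $q$ with the stated expansions, symmetry and Lipschitz dependence. It is nonnegative because taking moduli does not raise $\Phi_\lambda$. The upper bound in (7) follows from $\nabla\Phi_\lambda(q)=0$.

The lower bound is trivial if $\Phi_\lambda(u)>-3\varepsilon^2$. Otherwise $\sum W(u_j)\le K\varepsilon^2$, so the outer part is $O(\varepsilon)$ and each central modulus is within $O(\varepsilon)$ of $0$ or $1$. The hopping term can reach $-3\varepsilon^2$ only if all three are near $1$.

Rotate so that $u_0>0$. Let $\mathcal E=\Phi_\lambda(u)-\Phi_\lambda(q)$, and let $\Delta$ be the distance between the central parts of $u$ and $q$. The identity

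$$
\Phi_\lambda(u)=\Phi_\lambda(|u|)+2\varepsilon^2\sum_j\big(|u_j||u_{j+1}|-u_j\cdot u_{j+1}\big)
$$

gives $\mathcal E\ge\varepsilon^2\Delta^2/K$. In particular, $q$ minimizes $\Phi_\lambda$ on all of $\mathcal O_0$.

Now replace the outer part of $u$ by that of $q$. At this point $\Phi_\lambda\ge\Phi_\lambda(q)$, and the gradient in the outer variables is $O(\varepsilon^2\Delta)$. Convexity in those variables gives $\|u^{(0)}-q^{(0)}\|^2\le K(\mathcal E+\varepsilon^4\Delta^2)$. ∎

**Lemma 2.** *Fix $T>0$. Let $y=y_\varepsilon$ be complex functions with $|y|\le3$ for which*

$$
F(y)=\int_{|x|\le T/\varepsilon}\big[|y'|^2+W(y)\big]dx
$$

*is bounded. Then $|y(s/\varepsilon)|\to\mathbf 1_A$ almost everywhere, where $\mathbf 1_A$ has a finite number $n$ of jumps in $(-T,T)$. Moreover, $F(y)\ge n/3-O(e^{-c/\varepsilon})$ for some $c>0$.*

*If also $F(y)\le n/3+O(\varepsilon)$, then $y(s/\varepsilon)\to\mathbf 1_Ae^{i\theta}$ uniformly on $[-T,T]$ away from the jumps, and*

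$$
\liminf\varepsilon^{-1}\big[F(y)-n/3\big]\ge\int_A\theta_s^2\,ds .
$$

*Proof.* Put $\rho=|y|$ and $\Psi(\rho)=2\int_0^\rho\sqrt W$, so that $\Psi(1)=1/3$. We have $F(y)\ge F(\rho)\ge\int|\Psi(\rho)'|dx$ and $\int W(\rho)\,ds=O(\varepsilon)$. Helly's theorem gives the limit $\mathbf 1_A$.

We next prove the lower bound for $F(\rho)$, and may assume $F(\rho)\le n/3+o(1)$. The jumps then exhaust the variation of $\Psi(\rho)$, so $\rho$ converges uniformly away from them.

Surround a descending jump by a short fixed $s$-interval, with ends $x_1<x_2$ in the variable $x$. Put $\xi=\rho'+\sqrt{W(\rho)}$. The interval contributes

$$
\int\xi^2dx+\Psi(\rho(x_1))-\Psi(\rho(x_2)).
$$

On its last quarter $\rho\le1/4$, so $\rho'\le-\frac34\rho+|\xi|$. Integration and the Cauchy–Schwarz inequality give

$$
\Psi(\rho(x_2))\le\rho(x_2)^2\le\int_{\text{last quarter}}\xi^2dx+O(e^{-c/\varepsilon}).
$$

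The same estimate for $(1-\rho)_+$, integrated backward over the first quarter, bounds $1/3-\Psi(\rho(x_1))$. Ascending jumps are treated by reflection. Hence each jump costs at least $1/3-O(e^{-c/\varepsilon})$.

Finally, $F(y)-F(\rho)\ge\varepsilon\int\rho^2(\arg y)_s^2\,ds$ over any intervals on which $\rho>0$. The remaining claims follow from weak compactness and lower semicontinuity in $H^1$. ∎

The cost $1/3$ is attained by the front $\kappa(x)=(1+e^{-x})^{-1}$.

*Vortex modes.* We now place the vortex in an infinite stripe. The trap is replaced by its local value:

$$
\lambda=\Lambda+\varepsilon^4Y,\qquad 0\le Y\le1 .
$$

Let $\mathcal D_\lambda$ be the class of fields in $H^1_{\rm loc}(\mathbb R;\ell^2)$ that differ from some $e^{i\alpha_\pm}q(\lambda)$ by an $H^1$ function on each half-line. Their excess energy is

$$
D_\lambda(u)=\int e_\lambda\,dx,\qquad e_\lambda=\|u'\|^2+\Phi_\lambda(u)-\Phi_\lambda(q).
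$$

By (7), $e_\lambda\ge0$ wherever $u(x)\in\mathcal O_0$.

Fix $R$ by $\varphi(2-R)=\pi/8$, and call $|s|\le R$ the *window*. Let $r>0$ be small and independent of $\varepsilon$. Let $\mathcal M_\lambda$ consist of the $\mathcal O_0$-valued fields in $\mathcal D_\lambda$ whose three central components lie within $r$ of a phase rotation of (3), in $L^2(-R,R;ds)$. Put

$$
D_c=\inf_{\mathcal M_\Lambda}D_\Lambda,\qquad E_*=2\int_0^{\pi S}\sqrt{2P(\varphi)}\,d\varphi .
$$

**Lemma 3.** *For sufficiently small $r$, $D_c\le\frac23+\varepsilon E_*+o(\varepsilon)$. Suppose that $m\in\mathcal M_\lambda$ is truncated and $D_\lambda(m)\le\frac23+\varepsilon E_*+o(\varepsilon)$. Then, for $j\in J_0$,*

$$
m_j(s/\varepsilon)\to e^{i\alpha}U_j(s-s_0),\qquad |s_0|\le r^2,
$$

*locally uniformly away from the jumps of that component. Furthermore,*

$$
D_\lambda(m)\ge D_c-\varepsilon^3Y\ell-o(\varepsilon^3). \tag{8}
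$$

*Proof.* For the upper bound, take $m_j=q_je^{\pm i\varphi(\varepsilon x)}$ for $\pm j\ge1$, and

$$
m_0=q_0\Big[\kappa\big(-x-\tfrac{\ell}{2\varepsilon}\big)+(-1)^S\kappa\big(x-\tfrac{\ell}{2\varepsilon}\big)\Big].
$$

The excess energy is $\frac23+\varepsilon\int[2\varphi_s^2+P(\varphi)]ds+o(\varepsilon)$, and the integral equals $E_*$.

For a general $m$, minimization over the outer tubes gives

$$
e_\lambda\ge\sum_{j\in J_0}\big[|m_j'|^2+W(m_j)\big]+\varepsilon^2\big[4-2m_0\cdot(m_1+m_{-1})\big]-K\varepsilon^4 .
$$

Apply Lemma 2 on $|s|\le T$, where $T\ge R$. The $L^2$ constraint forces at least two jumps in tube $0$, and the energy bound permits no others. Thus $|m_{\pm1}|\to1$ and $|m_0|\to\mathbf 1_A$. Here $A$ is the complement of one interval, the *hole*, whose ends are within $r^2$ of $\pm\ell/2$.

Let $T\to\infty$ by a diagonal argument. In terms of the limiting phases $\theta_j$, put $\vartheta=(\theta_1-\theta_{-1})/2$, $\bar\theta=(\theta_1+\theta_{-1})/2$ and $\beta=\theta_0-\bar\theta$. Then

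$$
\int\big[2\vartheta_s^2+2\bar\theta_s^2+\mathbf 1_A(\theta_0)_s^2+Q\big]ds\le E_*,\qquad Q=4-4\,\mathbf 1_A\cos\vartheta\cos\beta. \tag{9}
$$

This $H^1$ bound turns $L^2$ closeness into uniform closeness of the phases on the window. For small $r$ and suitable branches, $\vartheta$ is close to $\varphi$ there. Also, $\beta$ is close to $0$ on the left of the hole and close to $\pi S$ on the right.

It follows that $Q\ge P(\vartheta)$ on the window. On the left of the hole, either $|\vartheta|\le\pi/2$ and $Q\ge4-4\cos\vartheta$, or $\cos\vartheta<0$ and $Q>4$. The right side is symmetric, and $Q=4$ in the hole.

Outside the window, $Q\ge4-4|\cos\vartheta|$. Finite energy forces $\vartheta$ to come arbitrarily close to $\pi\mathbb Z$ on both tails. Now use

$$
2\vartheta_s^2+Q\ge2\sqrt{2Q}\,|\vartheta_s| .
$$

Since $4-4|\cos\vartheta|$ is even and $\pi$-periodic, the strictly cheapest multiples of $\pi$ to reach from $\vartheta(-R)$ and $\vartheta(R)$ are the nearest ones, $0$ and $\pi S$. The integral in (9) is therefore at least $E_*$, and equality holds throughout.

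Equality requires $\vartheta_s=\sqrt{P(\vartheta)/2}$, locally constant $\bar\theta$ and $\theta_0$, and $Q=P(\vartheta)$. The last condition gives $\beta=0$ on the left and $\beta=\pi S$ on the right. It also identifies the hole with the set $\pi/2<\vartheta<\pi S-\pi/2$. This proves the convergence.

Since the limit accounts for all of $E_*$, we also have

$$
\lim_{T\to\infty}\limsup_{\varepsilon\to0}\ \varepsilon^{-1}\!\int_{|x|>T/\varepsilon}e_\lambda\,dx=0. \tag{10}
$$

In particular, $|m_1|>1/2$ everywhere, since a passage from $3/4$ to $1/2$ would cost a fixed positive energy.

To prove (8), set

$$
\tilde m=m+[q(\Lambda)-q(\lambda)]\,m_1/|m_1| .
$$

After the shift by $s_0$, this field belongs to $\mathcal M_\Lambda$. Its gradient energy differs from that of $m$ by $O(\varepsilon^4)$. The potential part of the density changes by

$$
\Xi(m)=\Phi_\Lambda(\tilde m)-\Phi_\Lambda(q(\Lambda))-\Phi_\lambda(m)+\Phi_\lambda(q(\lambda)).
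$$

The function $\Xi$ and its gradient vanish at $m=e^{i\alpha}q(\lambda)$. Both $\Xi$ and its Hessian are $O(\varepsilon^4)$, because $D^2W$ is Lipschitz. Hence $|\Xi|\le K\varepsilon^4d(m)^2\le K\varepsilon^2e_\lambda$. By (10), the region $|s|>T$ contributes an arbitrarily small multiple of $\varepsilon^3$ when $T$ is large.

On $|s|\le T$ we use instead

$$
\Xi=-\varepsilon^4Y\big(\|m\|^2-\|q(\lambda)\|^2\big)+O\big(\varepsilon^4\|\nabla\Phi_\Lambda(m)\|+\varepsilon^8\big).
$$

Here $\nabla\Phi_\Lambda(m)\to0$ boundedly almost everywhere. The difference $\|m\|^2-\|q\|^2$ tends to $-1$ in the hole and to $0$ elsewhere. Thus $\int\Xi\,dx=\varepsilon^3Y\ell+o(\varepsilon^3)$, and $D_\Lambda(\tilde m)\ge D_c$ gives (8). ∎

The term $-\varepsilon^3Y\ell$ is the buoyancy of the core, which the satellites must overcome. We will show that the shape-dependent energy of one stack of satellites is $2\varepsilon^3\Pi$. For intervals $I_n=(a_n,b_n)$ and phases $\chi_n$,

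$$
\Pi=(1-f)\sum_{n=1}^M|I_n|-\sum_{n<M}|I_n\cap I_{n+1}|\cos(\chi_{n+1}-\chi_n)-\int_{I_1}\cos(\varphi-\chi_1)\,ds. \tag{11}
$$

Take $f=(1-\cos\delta)/M$ with $0<\delta<\pi/16$. Define a compact parameter set $\mathcal B$ by

$$
\tfrac\pi4\le\chi_1\le\pi S-\tfrac\pi4-2\pi k,\qquad
0\le\chi_1-\varphi(a_1)\le2\delta,\qquad
0\le\varphi(b_1)-\chi_1-2\pi k\le2\delta,
$$

together with $|a_n-a_1|,\,|b_n-b_1|,\,|\chi_n-\chi_1|\le\delta$. All these intervals lie in $|s|<R-3/2$.

**Lemma 4.** *For small $\delta$, the minimum $\Pi_*$ of $\Pi$ on $\mathcal B$ is attained only at interior points. At these points all the intervals coincide, all the phases coincide, $\varphi(a_1)=\chi_1-\delta$, and $\varphi(b_1)=\chi_1+2\pi k+\delta$. Moreover, $2\sum_n|I_n|>\ell$ throughout $\mathcal B$.*

*Proof.* Using $|I_{n+1}|-|I_n|=|I_{n+1}\setminus I_n|-|I_n\setminus I_{n+1}|$, rewrite (11) as

$$
\begin{aligned}
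\Pi={}&\int_{I_1}[\cos\delta-\cos(\varphi-\chi_1)]\,ds+\sum_{n<M}\Big\{|I_n\cap I_{n+1}|\,[1-\cos(\chi_{n+1}-\chi_n)]\\
&+[1-(M-n)f]\,|I_{n+1}\setminus I_n|+(M-n)f\,|I_n\setminus I_{n+1}|\Big\}.
\end{aligned}
$$

The sum is nonnegative and vanishes only when the intervals and the phases coincide. For fixed $\chi_1=\chi$, the sign of the integrand shows that the integral is minimized exactly at the stated endpoints. Its value there is

$$
h_\delta(\chi)=\int_{-\delta}^{2\pi k+\delta}\frac{\cos\delta-\cos t}{\sqrt{P(\chi+t)/2}}\,dt .
$$

Since $P\le4$, we have $h_0\ge\sqrt2\,\pi k$. Equality holds at $\chi=\pi/2$, by the first inequality in (5). At both ends of the range of $\chi$ the inequality is strict, since $P<4$ on part of the integration interval. By continuity, $h_\delta(\pi/2)$ is below both end values for small $\delta$.

Finally, $\varphi_s\le\sqrt2$ gives $|I_n|\ge\sqrt2\,\pi k-2\delta$. The second inequality in (5) then gives the last claim. ∎

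Fix this $\delta$, and with it $f$. Let $\mathcal U$ be the compact set of patterns (3), (4), and their phase rotations, in which both stacks minimize $\Pi$ on $\mathcal B$. Impose the constraints

$$
\begin{gathered}
u(x)\in\mathcal O_1\ \text{ for all }x,\qquad u(x)\in\mathcal O_0\ \text{ for }|x|\ge R/\varepsilon,\\
\operatorname{dist}_{L^2(-R,R)}\big((u_j(s/\varepsilon))_{j\in J_1},\ \mathcal U\big)\le r.
\end{gathered} \tag{12}
$$

Let $\mathcal N_\lambda$ consist of the fields in $\mathcal D_\lambda$ that obey (12), and put $D_*=\inf_{\mathcal N_\Lambda}D_\Lambda$.

**Lemma 5.** *For sufficiently small $r$, $D_*$ is bounded. Suppose that $u\in\mathcal N_\lambda$ is truncated and $D_\lambda(u)\le D_*+o(\varepsilon^3)$. Then $Y\to0$. Also, $u(s/\varepsilon)$ tends to an element of $\mathcal U$ shifted by some $|s_0|\le r^2$, uniformly on the window away from the jumps.*

*Proof.* We first separate the satellites from the core exactly. Let $Z=(1-\partial_x^2)^{-1}$, which is convolution with $e^{-|x|}/2$. Put $w_{\pm1}=u_{\pm1}$, and solve the stationary equations in the tubes $|j|\ge2$:

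$$
w_j=Z\big[\varepsilon^2(w_{j-1}+w_{j+1})-\lambda w_j+3|w_j|w_j-2|w_j|^2w_j\big].
$$

On the set $\sup_x\|w^{(0)}\|\le K\varepsilon^2$, the right side has Lipschitz constant $O(\varepsilon^2)$ in both the uniform and the $L^2$ metrics. There is therefore a solution that differs from $e^{i\alpha_\pm}q$ by an $H^1$ function on each half-line. Iteration gives

$$
w_{\pm2}=O(\varepsilon^2),\qquad w_{\pm3}=\varepsilon^4Z^2u_{\pm1}+O(\varepsilon^6),\qquad w_j=O(\varepsilon^6)\ \text{ for }|j|\ge4 .
$$

Let $m$ equal $u$ in $J_0$ and $w$ elsewhere, and put $v=u-m$. Then $m\in\mathcal M_\lambda$ and $v\in H^1$. The equation for $w$ cancels the terms linear in $v$, so

$$
D_\lambda(u)=D_\lambda(m)+B,\qquad B=\int\Big[\|v'\|^2+\Phi_\lambda(v)+\sum_{|j|\ge2}\Gamma_j\Big]dx, \tag{13}
$$

where $\Gamma_j=W(w_j+v_j)-W(w_j)-\nabla W(w_j)\cdot v_j-W(v_j)$. Taylor's formula gives

$$
|\Gamma_j|\le K|w_j||v_j|^2,\qquad \Gamma_j=[\nabla W(v_j)-2v_j]\cdot w_j+O(|w_j|^2).
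$$

Wherever $u(x)\in\mathcal O_0$, we have $W(v_j)\ge0.8|v_j|^2$, so the integrand of $B$ is nonnegative. This applies outside the window.

For an empty tube $j$, let $y_j$ be the sum of $v$ over the adjacent satellite tubes. Since $u$ is truncated, $v_j=O(\varepsilon^2)$. The empty tubes therefore contribute at least

$$
\sum_j\big[(1-K\varepsilon^2)|v_j|^2-2\varepsilon^2v_j\cdot y_j\big]\ge-\varepsilon^4\sum_j|y_j|^2-K\varepsilon^6
$$

to the integrand. Write $v_n^\pm=v_{\pm(2n+1)}$, and take $T=R$ in $F$. We obtain

$$
\begin{aligned}
B\ge\sum_{\pm,n}F(v_n^\pm)+\varepsilon^3\sum_\pm\int_{-R}^R\Big\{&(2-2f+Y)\sum_n|v_n^\pm|^2-2\sum_{n<M}v_n^\pm\cdot v_{n+1}^\pm\\
&+[\nabla W(v_1^\pm)-2v_1^\pm]\cdot Z^2u_{\pm1}\Big\}\,ds-K\varepsilon^4 .
\end{aligned} \tag{14}
$$

Suppose that $u$ tends to a pattern (3), (4). Then $\nabla W(v_1^\pm)\to0$ and $Z^2u_{\pm1}\to U_{\pm1}$. Each integral in (14) then tends to $2\Pi^\pm+Y\sum_n|I_n^\pm|$, where $\Pi^\pm$ is (11) for the corresponding stack.

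Next we bound $D_*$ from above. Choose a truncated $m\in\mathcal M_\Lambda$ with $D_\Lambda(m)\le D_c+\varepsilon^4$. By Lemma 3, we may shift and rotate it so that it tends to (3). Replacing its outer part by $w$ does not raise the energy, by (13).

Now add satellites

$$
v_n^\pm=e^{\pm i\chi}\,\kappa(x-a/\varepsilon)\,\kappa(b/\varepsilon-x),
$$

with minimizing parameters $(a,b,\chi)$ from Lemma 4. Cut off their exponentially small tails inside the window, and put $v_j=\varepsilon^2y_j$ in the empty tubes. For this field, (14) is an equality up to $O(\varepsilon^4)$. Hence

$$
D_*\le D_c+\tfrac43M+4\varepsilon^3\Pi_*+o(\varepsilon^3). \tag{15}
$$

Also $D_*\ge-K\varepsilon$, since $e_\lambda\ge-K\varepsilon^2$ in the window.

Finally, let $u$ be as in the statement. By (13) and (14), each $F(v_n^\pm)$ is bounded. Constraint (12) forces at least two jumps in each satellite tube, so Lemma 2 gives $B\ge\frac43M-K\varepsilon^3$. By (15), $D_\lambda(m)\le D_c+K\varepsilon^3$, and Lemma 3 applies to $m$.

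Inequality (8) in turn yields

$$
\sum_{\pm,n}F(v_n^\pm)\le\tfrac43M+K\varepsilon^3 .
$$

By Lemma 2, each limiting satellite has exactly two jumps and a constant phase. The limit of $u$ is thus a shifted and rotated pattern (3), (4). It lies within $r$ of $\mathcal U$, and the minimizers of $\Pi$ form a compact subset of the interior of $\mathcal B$. For small $r$, the parameters of both stacks therefore belong to $\mathcal B$.

Combining (8), (13) and (14) with (15) gives

$$
2(\Pi^+-\Pi_*)+2(\Pi^--\Pi_*)+\Big(\sum_{\pm,n}|I_n^\pm|-\ell\Big)\lim Y\le0. \tag{16}
$$

By Lemma 4, the first two terms are nonnegative and the coefficient of $\lim Y$ is positive. Hence $\Pi^\pm=\Pi_*$ and $Y\to0$. ∎

*Stabilization by the trap.* We can now prove the theorem. For $|X|\le\varepsilon^2/\nu$, let $\mathcal A_X$ consist of the fields $u\in H$ for which $u(X+\cdot)$ obeys (12). Let $\mathcal A$ be the union of these sets. Define $\mathcal V$ as the set of minimizers of $G$ on $\mathcal A$.

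*Step 1: compactness.* On $\mathcal A$, $\|u(x)\|$ is bounded, and

$$
G\ge\int\big[\|u'\|^2+(\nu^2x^2-2\varepsilon^2)\|u\|^2\big]dx .
$$

Minimizing sequences are thus bounded in $H$. Under weak convergence in $H$, each component converges uniformly and in $L^2$. Since $X$ ranges over a compact interval, $\mathcal A$ is sequentially weakly closed.

Apart from the gradient and trap terms, the terms of $G$ that involve one of the finitely many tubes in $J_1$ are weakly continuous. What remains is

$$
\int\big[\|u'\|^2+\nu^2x^2\|u\|^2+\Phi_\Lambda(u^{(1)})\big]dx,
$$

where $\Phi_\Lambda(u^{(1)})$ is uniformly convex. Hence $G-c\|u\|_H^2$ is weakly lower semicontinuous on $\mathcal A$ for some $c=c(\nu)>0$. Every minimizing sequence therefore has a subsequence that converges in $H$ to a minimizer. So $\mathcal V$ is nonempty and compact. By (6), its elements are truncated.

*Step 2: reduction to the stripe.* Put $L=\varepsilon^{-6}$ and $\lambda=\Lambda+\nu^2X^2$. Since $\nu\le\varepsilon^{14}$,

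$$
|\nu^2x^2-\nu^2X^2|\le K\varepsilon^{10}\qquad\text{for }|x-X|\le3L .
$$

For $\mathcal O_1$-valued fields that differ only in this region, differences of $G$ thus equal differences of $\int e_\lambda\,dx$ up to $O(\varepsilon^4)$.

Call $x$ a *good point* if $u(x)\in\mathcal O_0$ and $\Phi_\lambda(u(x))-\Phi_\lambda(q)\le K\varepsilon^6$. By (7), linear interpolation over a unit interval joins $u(x)$ to some $e^{i\alpha}q$ at a cost $O(\varepsilon^4)$. A uniform phase twist over a distance of order $L$ joins any two states $e^{i\alpha}q$ at a cost $O(\varepsilon^6)$.

Let $G_0$ be the infimum of $G$ over $\mathcal O_0$-valued fields in $H$. Let $u$ be such a field, or an element of $\mathcal A_X$, with $G(u)\le G_0+K$. Replace $u$ by $q$ on $|x-X|\le2L$, interpolating over the two adjacent unit intervals. The result competes for $G_0$, so

$$
\int_{|x-X|\le2L}e_\lambda(u)\,dx\le K .
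$$

The integrand is nonnegative outside the window, and the window contributes at least $-K\varepsilon$. Consequently, there are good points $x_\pm\in X\pm[L,2L]$.

Apply this first with $X=0$ to an $\mathcal O_0$-valued field with $G\le G_0+\varepsilon^4$. Take also a field in $\mathcal N_\Lambda$ with $D_\Lambda\le D_*+\varepsilon^4$. It has good points in $\pm[L/4,L/2]$. Remove the part of the first field between $x_-$ and $x_+$, insert the central part of the second, and join them as above. This gives

$$
\min_{\mathcal A}G\le G_0+D_*+K\varepsilon^4 .
$$

Now cut a minimizer $u\in\mathcal V\cap\mathcal A_X$ at its good points. Joining its two exterior pieces to each other produces a competitor for $G_0$. Continuing its middle piece by uniform stripes, and shifting by $X$, produces a truncated field $\hat u\in\mathcal N_\lambda$. Therefore $G(u)\ge G_0+D_\lambda(\hat u)-K\varepsilon^4$, and

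$$
D_\lambda(\hat u)\le D_*+K\varepsilon^4 .
$$

*Step 3: the constraints are inactive.* Lemma 5 applies to $\hat u$. It gives $\nu X/\varepsilon^2\to0$ and convergence to a shifted element of $\mathcal U$. In particular, $\|u^{(0)}\|\to0$ at both ends of the window. Projection on the two exterior half-lines, using (6) and minimality, shows that $\|u^{(0)}\|\to0$ uniformly there.

Put $X'=X+s_0/\varepsilon$, so that $|X'|<\varepsilon^2/\nu$ for small $\varepsilon$. Relative to $X'$, every constraint in (12) holds with a strict margin:

- $|u_j|\le3/2$ and $\|u^{(1)}\|\le K\varepsilon^2$ everywhere;
- $\|u^{(0)}\|=o(1)$ outside the window;
- the distance to $\mathcal U$ is $o(1)$.

The $H$ norm controls $\sup_x\|u(x)\|$, so $u$ is an interior point of $\mathcal A$.

The argument applies to a subsequence of any sequence of minimizers with $\varepsilon\to0$ and $0<\nu\le\varepsilon^{14}$. Hence all minimizers are interior when $\varepsilon$ is below some $\varepsilon_0$. They are local minimizers of $G$ in $H$, and therefore stationary solutions. The convergence just obtained is statement (ii).

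*Step 4: stability.* Since $\mathcal V$ is compact, its closed $\eta$-neighborhood lies in $\mathcal A$ for small $\eta$. By Step 1,

$$
\inf\{G(u):\operatorname{dist}_H(u,\mathcal V)=\eta\}>\min_{\mathcal A}G .
$$

Initial data sufficiently close to $\mathcal V$ have $G$ below this infimum. Because $G$ is conserved and the solution is continuous in $H$, it never reaches distance $\eta$. This proves (i).

*Step 5: winding numbers.* On the rectangle with sides $j=\pm1$ and $s=\pm R$, the field converges uniformly to (3), up to a constant phase. The winding number is therefore $S$.

Now divert the contour over each stack, climbing and descending just inside the ends of the satellites. In the intervening empty tubes, the stationary equation gives

$$
u_j=\varepsilon^2\big[u_{j-1}+u_{j+1}+o(1)\big].
$$

The field there is thus nonzero, and its limiting phase lies between those of its neighbors. By Lemma 4, each detour replaces a phase increment close to $2\pi k+2\delta$ by one close to $2\delta$. The new winding number is $S-2k$.

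Both integers are unchanged by uniformly small perturbations. Compactness of $\mathcal V$ and (i) now give (iii), which completes the proof of the theorem. ∎

In the units of Eq. (1), the theorem covers

$$
g>0,\qquad 0<C<\frac{4\varepsilon_0^2}{9g},\qquad 0<\omega\le\frac{4}{9g}\Big(\frac{9gC}{4}\Big)^7 .
$$

To leading order, the occupied tubes have the self-bound density $4/(9g^2)$, and the core has length $\pi(S-1)/\sqrt{2C}$. The half-length of the main droplet may be estimated by equating the energy densities of the stripe and the vacuum, $3\nu^2x^2=4\varepsilon^2$. This gives $|z|\approx2\sqrt{C/3}/\omega$.

*Conclusion.* The semidiscrete model of Ref. [6] has no upper limit on the winding number of its stable vortex QDs. For every $S\ge3$ it has vortex states that are local minima of the energy and keep their circulation for all times. They lie in the tightly bound regime, where only $S=1$ had been found. The longitudinal trap, which destabilized the vortices examined there, stabilizes the present ones, because the satellites reverse the buoyancy of the core in Eq. (16).

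The construction needs $\omega>0$, although $\omega$ may be arbitrarily small. It does not decide the nonlinear stability of the untrapped or quasi-continuum vortices of Ref. [6]. Winding numbers $1$ and $2$ occur here only as net values $S-2k$. Stability is proved for the compact set $\mathcal V$, which we have not shown to be a single phase orbit. We have not estimated $\varepsilon_0$ or optimized the bound on $\omega$, so the extent of the stability region at experimental parameters remains open. We expect the same mechanism to operate in trapped cubic–quintic waveguide arrays, whose onsite potential has the same two-well form [7].

**References**

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).

[3] C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

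[4] R. L. Pego and H. A. Warchall, J. Nonlinear Sci. **12**, 347 (2002).

[5] Y. Li *et al.*, Phys. Rev. A **98**, 063602 (2018).

[6] X. Zhang, X. Xu, Y. Zheng, Z. Chen, B. Liu, C. Huang, B. A. Malomed, and Y. Li, Phys. Rev. Lett. **123**, 133901 (2019).

[7] X. Xu *et al.*, Adv. Photonics Res. **2**, 2000082 (2021).

[8] X. Xu *et al.*, *Semidiscrete optical vortex droplets in quasi-phase-matched photonic crystals*, arXiv:2308.16503.

[9] B. A. Malomed, *Discrete and semi-discrete multidimensional solitons and vortices: Established results and novel findings*, arXiv:2401.16550.

[10] D. S. Rokhsar, Phys. Rev. Lett. **79**, 2164 (1997).

[11] K. Kärkkäinen *et al.*, *Metastability of persistent currents in trapped gases of atoms*, arXiv:0709.0405.

[12] M. Nilsson Tengstrand, P. Stürmer, E. Ö. Karabulut, and S. M. Reimann, Phys. Rev. Lett. **123**, 160405 (2019).

[13] R. V. Kohn and P. Sternberg, Proc. R. Soc. Edinburgh A **111**, 69 (1989).

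[14] L. Modica and S. Mortola, Boll. Un. Mat. Ital. B **14**, 285 (1977); L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).

[15] L. Bronsard and R. V. Kohn, Commun. Pure Appl. Math. **43**, 983 (1990); C. P. Grant, SIAM J. Math. Anal. **26**, 21 (1995).

[16] E. B. Bogomol'nyi, Sov. J. Nucl. Phys. **24**, 449 (1976).

[17] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[18] V. M. Kaurov and A. B. Kuklov, Phys. Rev. A **71**, 011601(R) (2005).

[19] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, Providence, 2003).
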